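\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{wd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Scaling Limit of Random Planar Quadrangulations\\ Glued along Their Boundary}
\author{Claude}
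\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform quadrangulation with $n$ faces and a boundary of length of order $\sqrt n$, rescaled by $n^{-1/4}$, converges to the Brownian disk. We prove that this convergence survives the gluing of the boundary to itself. The arcs of the boundary may be matched in any topological pattern and by any bi-Lipschitz maps. The edges that realize the gluing are arbitrary within a tolerance that we show to be sharp. The limit is the corresponding metric quotient of the Brownian disk, and no extraction is needed. This quotient identifies only the prescribed points, it has Hausdorff dimension~$4$, and the image of the boundary has dimension~$2$. The same results hold for all regular critical bipartite Boltzmann maps. As an application, we prove the predictions of Bettinelli on a model of self-avoiding walk on random quadrangulations, in both its rigid and nonrigid versions.
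\end{abstract}

\section{Introduction}

\subsection{Motivations}

Let $\q_n$ be uniform among the rooted planar quadrangulations with $n$ internal faces and a boundary, not necessarily simple, of length $2\sigma_n$, where $\sigma_n/\sqrt{2n}\to\sigma\in(0,\infty)$. Bettinelli~\cite{Bet15} proved that $\q_n$, rescaled by $n^{-1/4}$, has subsequential Gromov--Hausdorff limits. He also showed that each limit is a topological disc of dimension~$4$ whose boundary has dimension~$2$. After the works of Le~Gall~\cite{LG13} and Miermont~\cite{Mie13} on the sphere, Bettinelli and Miermont~\cite{BM17} showed that the limit is unique and named it the Brownian disk. The convergence has since been extended to prescribed face degrees~\cite{Mar22}, to simple boundaries~\cite{GM19a,BCFS} and to other orientable surfaces~\cite{BM22}.

These convergences do not tell us what happens when one part of the boundary is glued to another. Gluing is not continuous for the Gromov--Hausdorff topology: a path may cross the interface a diverging number of times, and its small gains may add up. The effect can be drastic. Fredes and Sep\'ulveda~\cite{FS} found that gluing along a uniform random tree shrinks the whole boundary to a point. The question was raised in \cite[Section~8.2]{Bet15}, where folding the boundary of $\q_n$ in two is shown to produce a model of self-avoiding walk adapted from~\cite{BBG12}. It is predicted there that the folded map has subsequential limits, which are spheres of dimension~$4$ carrying a path of dimension~$2$. Two obstacles are singled out: finding which points the continuum gluing identifies, and exchanging the gluing with the limit.

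The closest results are due to Gwynne and Miller. They proved that two independent quadrangulations with \emph{simple} boundaries, glued edge to edge, converge to the metric gluing of their limits. They treated half-planes in~\cite{GM21} and free Boltzmann quadrangulations in~\cite{GM19a}. They also related these metric gluings to $\mathrm{SLE}_{8/3}$~\cite{GM19b}. Their convergence proof analyzes a peeling exploration of the glued map, which also appears in~\cite{CC19}. To our knowledge, no convergence was known for general boundaries, for other face degrees, or for general bi-Lipschitz gluings.

We prove here that the theorems of~\cite{Bet15} for $\sigma\in(0,\infty)$ hold, without extraction, for a wide class of glued maps. The original statements correspond to gluing nothing. We never explore the glued map: all our estimates concern the map before gluing, and this is why the gluing can be so general.

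\subsection{Main results}

\subsubsection{Glued quadrangulations}

Let $\T=\R/\Z$, with distance $|x-y|$ and Lebesgue measure $\Leb$. Let $c_0,c_1,\dots,c_{2\sigma_n}=c_0$ be the vertices met in the contour of the external face, the root going from $c_0$ to $c_1$. Indices are read modulo $2\sigma_n$. We set $\beta_n(x)=c_{\lfloor 2\sigma_nx\rfloor}$ for $x\in\T$, and $\T_n=(2\sigma_n)^{-1}\Z/\Z$.

We describe a gluing by a map $\pi$ defined on $\T$, two points being glued when they have the same image.

\begin{defi}
Let $\pi$ be a Lipschitz map from $\T$ onto a metric space $(\Sigma,d_\Sigma)$. A point $x\in\T$ is \textbf{regular} if $\pi(x)$ has an open neighborhood $U$ such that $\pi^{-1}(U)$ is a finite union of disjoint open arcs, on each of which $\pi$ is a bi-Lipschitz bijection onto $U$. We call $\pi$ a \textbf{seam} if all but countably many points are regular.
\end{defi}

The identity is a seam, and so is the \textbf{folding} $x\in\T\mapsto|x|\in[0,1/2]$. More generally, take a continuous map from $\T$ onto a finite metric graph that sends each arc of a finite subdivision onto an edge in a bi-Lipschitz way. This is a seam. Every compact connected surface, orientable or not, is obtained from the disc by such a gluing. An edge may also be covered three times or more.

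\begin{defi}\label{defapp}
For each $n$, let $\cR_n$ be a set of pairs of points of $\T_n$, called \textbf{rungs}. We say that $(\cR_n)$ \textbf{approximates} the seam $\pi$ if the following holds.
\begin{enumerate}[(i)]
\item There are maps $\pi_n:\T\to\Sigma$ with bounded Lipschitz constants, converging uniformly to $\pi$, such that
$$\max_{\{x,y\}\in\cR_n}d_\Sigma\big(\pi_n(x),\pi_n(y)\big)=o\big(\sigma_n^{-1/2}\big).$$
\item Whenever $\pi(x)=\pi(y)$, there is a sequence $x=x_0,\dots,x_k=y$, with $k\ge0$, such that each pair $\{x_{i-1},x_i\}$ is the limit as $n\to\infty$ of elements of $\cR_n$.
\end{enumerate}
\end{defi}

For every rung $\{x,y\}$, we add to $\q_n$ an edge between $\beta_n(x)$ and $\beta_n(y)$. We write $d_n$ for the graph metric on the vertex set $V(\q_n)$ before this operation and $d_n^{\cR}$ for the graph metric after it.

Let $(\D,D)$ be the Brownian disk of area~$1$ and perimeter~$\sigma$, and let $\beta:\T\to\D$ be the natural parametrization of its boundary (see Section~\ref{secdisk}). For $v,v'\in\D$, set
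\begin{equation}\label{defDpi}
D_\pi(v,v')=\inf\Big\{D\big(v,\beta(y_1)\big)+\sum_{i=1}^{k-1}D\big(\beta(x_i),\beta(y_{i+1})\big)+D\big(\beta(x_k),v'\big)\Big\}.
\end{equation}
The infimum is over $k\ge0$ and points such that $\pi(x_i)=\pi(y_i)$ for all $i$; for $k=0$ the sum is read as $D(v,v')$. Let $\D_\pi=\D/\{D_\pi=0\}$. We keep the notation $\beta$ for the image of the boundary curve in $\D_\pi$.

The distance between two compact metric spaces carrying curves $\eta$ and $\eta'$ is half the infimal distortion of a correspondence containing all the pairs $(\eta(x),\eta'(x))$. All our convergences refer to this distance, which dominates the Gromov--Hausdorff distance.

\begin{thm}\label{main}
Suppose that $\sigma_n/\sqrt{2n}\to\sigma\in(0,\infty)$, and let $\gamma=(8/9)^{1/4}$. For every seam $\pi$ and every sequence $(\cR_n)$ approximating it,
$$\Big(V(\q_n),\frac{1}{\gamma n^{1/4}}\,d_n^{\cR},\beta_n\Big)\xrightarrow[n\to\infty]{(d)}(\D_\pi,D_\pi,\beta),$$
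jointly with the convergence of the unglued map to $(\D,D,\beta)$.
\end{thm}

The geometry of the limit is described by the next two theorems. They only require $\pi$ to be Lipschitz, and they allow it to depend on the disk.

\begin{thm}\label{topo}
Almost surely, for every Lipschitz map $\pi$ on $\T$, two distinct points of $\D$ are at $D_\pi$-distance zero if and only if they are of the form $\beta(x)$, $\beta(y)$ with $\pi(x)=\pi(y)$. Hence $\D_\pi$ is homeomorphic to the topological quotient of the closed disc by the identification of boundary points given by $\pi$.
\end{thm}

\begin{thm}\label{dim}
Almost surely, for every nonconstant Lipschitz map $\pi$ on $\T$, the space $\D_\pi$ has Hausdorff dimension~$4$ and its subset $\beta(\T)$ has Hausdorff dimension~$2$.
\end{thm}

\begin{rem}
The tolerance in Definition~\ref{defapp} is sharp. Take for $\pi_n=\pi$ the identity, fix any $\kappa>0$, and let $\cR_n$ consist of all the pairs with $|x-y|\le\kappa\sigma_n^{-1/2}$. For large $n$ and $x,y\in\T_n$, we have $d_n^\cR(\beta_n(x),\beta_n(y))\le 2\kappa^{-1}\sigma_n^{1/2}|x-y|+1$. Every limit of the boundary curve is then Lipschitz, so the conclusion of Theorem~\ref{main} fails.
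\end{rem}

\subsubsection{Self-avoiding walks}

An \textbf{$(n,\sigma_n)$-configuration} is a planar map made of $n+\sigma_n-1$ quadrangles and two faces of degree~$2$, together with a self-avoiding path of length $\sigma_n$ in the dual map that joins these two faces. It is rooted at the side of the initial face that the path does not cross. It is \textbf{rigid} if the path enters and leaves each visited quadrangle through opposite sides. We represent the path by the curve sending $t\in[0,1]$ to the endpoint of the $(1+\lfloor(\sigma_n-1)t\rfloor)$-th crossed edge that lies on the same side of the path as the tip of the root.

\begin{thm}\label{saw}
Suppose that $\sigma_n/\sqrt{2n}\to\sigma\in(0,\infty)$, and let $\pi$ be the folding. A uniform rigid $(n,\sigma_n)$-configuration, with its path and its graph metric divided by $\gamma n^{1/4}$, converges in distribution to $\D_\pi$ with the curve $t\in[0,1]\mapsto\beta(t/2)$. A uniform $(n,\sigma_n)$-configuration has the same limit. Almost surely, this limit is a topological sphere of dimension~$4$, and the curve is simple and has dimension~$2$.
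\end{thm}

This confirms the predictions made for these two models in \cite[Section~8.2]{Bet15}.

\subsubsection{Other face degrees}

Let $(w_k)_{k\ge1}$ be nonnegative weights, and let
$$\Phi(z)=z-\sum_{k\ge1}\binom{2k-1}{k}w_kz^k.$$
The weights are \textbf{regular critical} if $\Phi(z_c)=1$ and $\Phi'(z_c)=0$ for some $z_c>0$ smaller than the radius of convergence. The weight $W(\m)$ of a rooted bipartite map $\m$ is the product of the $w_{\deg(f)/2}$ over its internal faces $f$. Consider positive integers $\sigma_n\to\infty$ and $N_n$ such that $N_n/\sigma_n^2$ has a limit in $(0,\infty)$. Assume that some map with perimeter $2\sigma_n$ and $N_n+1$ vertices has positive weight.

\begin{thm}\label{univ}
Let the weights be regular critical, and let $\q_n$ be sampled proportionally to $W$ among the maps with perimeter $2\sigma_n$ and $N_n+1$ vertices. Then the conclusion of Theorem~\ref{main} holds with $s_n=\sqrt{2\sigma_n/3}$ in place of $\gamma n^{1/4}$. Here $\D$ is the scaling limit of the unglued maps, which is a Brownian disk of perimeter~$1$.
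\end{thm}

This covers uniform $2k$-angulations for every $k\ge2$. Quadrangulations correspond to $w_2=1/12$ and $N_n=n+\sigma_n$. As $s_n\sim\sqrt\sigma\,\gamma n^{1/4}$ in that case, Theorem~\ref{main} follows from Theorem~\ref{univ} by scaling.

\subsection{Organization of this paper and general strategy}

Section~\ref{secprel} collects the known results we use. A path in the glued map alternates between rungs and pieces of the original map, which we view as jumps between points of $\T$. A jump of length $r$ typically costs $\sqrt r$, so traveling by short jumps is expensive. In Section~\ref{secshort}, we show that the arcs spanned by unusually cheap jumps cover a small part of $\T$. This first moment bound alone gives Theorems~\ref{topo} and~\ref{dim}, which we prove in Section~\ref{secgeo}. The picture resembles long-range first-passage percolation in its regime of superlinear polynomial growth~\cite{CD16}.

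In Section~\ref{secmain}, we prove that the rungs used by a path of bounded rescaled length lie in finitely many arcs of arbitrarily small total diameter. The path can then be replaced by one with a bounded number of rungs, and such paths pass to the limit. Section~\ref{secsaw} treats self-avoiding walks.

One lemma of Section~\ref{secmain} needs independence across scales, and we postpone its proof to Section~\ref{secsnake}. The idea of finding many scales at which a path must leave the interface comes from~\cite{GM21}. We obtain these scales from the decomposition into slices used in~\cite{LG13,BM17,BM22}. Section~\ref{secdev} discusses what we do not prove.

From now on, we work in the setting of Theorem~\ref{univ}, and all Brownian disks have perimeter~$1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Coding of maps and of the Brownian disk}\label{secprel}

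\subsection{The Bouttier--Di~Francesco--Guitter bijection}

We use the bijection of~\cite{BDG04} only through two identities; see also~\cite{BG12}. Let $R:[0,1]\to[0,z_c]$ be the inverse of $\Phi$. It is the generating series of rooted labeled mobiles with a weight $u$ per labeled vertex. Let $R_\ell(u)$ count those whose root has label $\ell\ge1$ and whose labels are all positive. These series increase to $R$ coefficientwise, and $R_\ell(1)\ge1$.

Summing over the rooted maps of perimeter $2p$, we have
\begin{equation}\label{pointed}
\sum_{\m}W(\m)\,|V(\m)|\,u^{|V(\m)|-1}=\binom{2p}{p}R(u)^p.
\end{equation}
Now take $c_0$ as the distinguished vertex in the bijection. The distances $S_k(\m)$ from $c_0$ to $c_k$, for $0\le k\le 2p$, form a Dyck path. For each Dyck path $S$ of length $2p$,
\begin{equation}\label{dyck}
\sum_{\m\,:\,S(\m)=S}W(\m)\,u^{|V(\m)|-1}=\prod_{k\,:\,S_{k+1}<S_k}R_{S_k}(u).
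\end{equation}

\subsection{The Brownian disk}\label{secdisk}

Fix an area $\mathsf a>0$. Let $X$ be a Brownian first-passage bridge from $1$ to $0$ of duration $\mathsf a$, let $\underline X$ be its running infimum, and let $T_x$ be its hitting time of $1-x$. Let $\bb/\sqrt3$ be an independent standard Brownian bridge on $[0,1]$. The label process is $Z_s=Z^0_s+\bb(1-\underline X_s)$, where $Z^0$ is the head of the Brownian snake driven by $X-\underline X$. We write $s\simeq t$ if $X_s=X_t=\min_{[s\wedge t,s\vee t]}X$. This implies $Z_s=Z_t$.

View $[0,\mathsf a]$ as a circle. An \textbf{itinerary} is a finite sequence of times in which each step, say from $s$ to $t$, is of one of two kinds:
\begin{itemize}
\item a free step, allowed when $s\simeq t$;
\item a step along an arc $\mathsf e$ of this circle with endpoints $s$ and $t$, which costs $Z_s+Z_t-2\min_{\mathsf e}Z$.
\end{itemize}
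Let $D(s,t)$ be the infimal cost of an itinerary from $s$ to $t$. The Brownian disk is $\D=[0,\mathsf a]/\{D=0\}$, and $\beta(x)$ is the class of $T_x$. For $x,y\in\T$, we abbreviate $D(\beta(x),\beta(y))$ to $D_\partial(x,y)$.

A time $s$ is an \textbf{increase point} of a function if it minimizes the function on some interval $[s-\eps,s]$ or $[s,s+\eps]$. The following is \cite[Theorems~1--3 and~13, Lemmas~12 and~14, Proposition~21]{Bet15}, the limits studied there being identified with $\D$ in~\cite{BM17}.

\begin{prop}\label{known}
Almost surely:
\begin{enumerate}[(a)]
\item $\D$ is a topological closed disc of dimension~$4$, and $\beta$ is a homeomorphism from $\T$ onto its boundary, which has dimension~$2$;
\item no time is an increase point of both $X$ and $Z$;
\item $D(s,t)=0$ only if $s\simeq t$ or some arc with endpoints $s$ and $t$ has cost zero.
\end{enumerate}
\end{prop}

\begin{prop}[\cite{BM17}]\label{cvdisk}
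For some $\mathsf a>0$, determined by the weights and by $\lim N_n/\sigma_n^2$, the space $(V(\q_n),d_n/s_n,\beta_n)$ converges in distribution to $(\D,D,\beta)$. For quadrangulations, $\mathsf a=\sigma^{-2}$.
\end{prop}

Without the curves, this is \cite[Theorems~1 and~5]{BM17}. For quadrangulations, the curves are included in~\cite{GM17}. In general, the proofs in~\cite{BM17} give the joint convergence of the processes coding the labeled forest and of the distance function read along its contour, and this implies the statement above. Indeed, if $x_n\to x$, any limit $t$ of the rescaled times at which the contour visits the root of the $\lfloor\sigma_nx_n\rfloor$-th tree satisfies $X_t=\underline X_t=1-x$, and so codes $\beta(x)$. The roots of the trees sit at the descents of a uniform $\pm1$ bridge of length $2\sigma_n$. In probability, the $i$-th descent is at position $2i+O(\sqrt{\sigma_n})$ uniformly in $i$, and the gaps between descents are $O(\log\sigma_n)$.

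By Skorokhod's theorem, we assume that this convergence is almost sure. Thus we have correspondences $\cC_n$ between $(V(\q_n),d_n/s_n)$ and $\D$ that contain the pairs $(\beta_n(x),\beta(x))$ and whose distortions tend to $0$. In particular,
$$d_{(n)}(x,y):=d_n\big(\beta_n(x),\beta_n(y)\big)/s_n\longrightarrow D_\partial(x,y)\qquad\text{uniformly on }\T^2.$$

\section{Shortcuts between boundary points}\label{secshort}

In this section, we write $p=\sigma_n$. For $\kappa>0$, let $\Omega_{n,\kappa}$ be the event that, for every $i$, at most $p/2$ indices $j\in\Z/2p\Z$ satisfy $d_n(c_i,c_j)<\kappa\sqrt p$. Since $\beta$ is injective,
\begin{equation}\label{omega}
\lim_{\kappa\to0}\liminf_{n\to\infty}\Pb(\Omega_{n,\kappa})=1.
\end{equation}
Constants may depend on $\kappa$, but not on $n$.

\subsection{The distance between two boundary points}

The exponent $5$ below agrees with the five-dimensional Bessel processes found in~\cite{CC18,LG22}. The link between boundary distances and orthogonal polynomials is due to Bouttier and Guitter~\cite{BG12}.

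\begin{lem}\label{twopoint}
For all $i$, all $1\le k\le p$ and all $r\ge1$,
$$\Pb\big(d_n(c_i,c_{i+k})\le r,\ \Omega_{n,\kappa}\big)\le C\Big(\frac r{\sqrt k}\Big)^5,\qquad
\Pb\big(d_n(c_i,c_{i+k})>r,\ \Omega_{n,\kappa}\big)\le Ce^{-cr^2/k}.$$
\end{lem}

\begin{proof}
By invariance under rerooting along the boundary, we may take $i=0$. Let $\mathbf P$ be the law proportional to $W$ on the maps of perimeter $2p$, with no constraint on the number of vertices. We first prove the bounds under $\mathbf P$ and then add the constraint.

\medskip\noindent\textbf{Step 1: the spectral measure.}
Let $\sK$ be the symmetric tridiagonal matrix indexed by $\{0,1,\dots\}$ with zero diagonal and $\sK(\ell-1,\ell)=\frac12\sqrt{R_\ell(1)/z_c}$. By~\eqref{dyck},
$$\mathbf P(S_k=\ell)=\frac{\sK^k(0,\ell)\,\sK^{2p-k}(0,\ell)}{\sK^{2p}(0,0)}.$$
Integrating~\eqref{pointed} over $u\in[0,1]$ and setting $u=\Phi(z_cy)$ gives
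$$\sK^{2p}(0,0)=(4z_c)^{-p}\sum_\m W(\m)=4^{-p}\binom{2p}p\int_0^1y^p\,z_c\Phi'(z_cy)\,dy.$$
Hence the spectral measure $\rho$ of $\sK$ at $0$ is the law of $\sqrt Y\cos\vartheta$, where $\vartheta$ is a uniform angle and $Y$ is independent with density $z_c\Phi'(z_cy)$. The function $\Phi'$ is concave and decreasing, and has a simple zero at $z_c$. So this density lies between two positive multiples of $2(1-y)$, which is its value for quadrangulations. Therefore
\begin{equation}\label{compare}
c\rho_0\le\rho\le C\rho_0,\qquad\text{where }\rho_0(dx)\propto(1-x^2)^{3/2}\,dx\text{ on }[-1,1].
\end{equation}
In particular, $\int|x|^k\,d\rho\asymp k^{-5/2}$.

The orthogonal polynomials of the probability measure $\rho_0$ are the Gegenbauer polynomials $G_\ell=C_\ell^{(2)}$. We use the following classical facts~\cite{Sze75,DLMF}. We have $\|G_\ell\|^2_{L^2(\rho_0)}=(\ell+1)(\ell+3)/3$ and $\max_{[-1,1]}|G_\ell|=\binom{\ell+3}3$. The largest zero of $G_{\ell+1}$ is at least $1-C\ell^{-2}$. Finally,
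$$x^k=\sum_{0\le j\le k/2}\frac{k-2j+2}{(k+1)(k+2)}\,2^{-k}\binom{k+2}{j}G_{k-2j}(x).$$
Thus the $\ell$-th orthonormal polynomial of $\rho_0$ is bounded by $C(\ell+1)^2$, and the corresponding coefficient of $x^k$ is at most $C(\ell+1)^2k^{-5/2}e^{-c\ell^2/k}$. Write $\|\cdot\|$ for the norm of $L^2(\rho)$, and let $Q$ range over the polynomials of degree at most $r$. By~\eqref{compare}, we obtain
\begin{equation}\label{poly}
\max_{[-1,1]}|Q|\le Cr^{5/2}\|Q\|\qquad\text{and}\qquad\min_Q\|x^k-Q\|\le Ck^{-5/4}e^{-cr^2/k}.
\end{equation}

\medskip\noindent\textbf{Step 2: the bounds under $\mathbf P$.}
The number $\sK^k(0,\ell)$ is the coefficient of $x^k$ on the $\ell$-th orthonormal polynomial of $\rho$. Let $\Pi_r$ be the orthogonal projection of $L^2(\rho)$ onto the polynomials of degree at most $r$. By duality, the first bound in~\eqref{poly} gives $\|\Pi_rx^k\|\le Cr^{5/2}k^{-5/2}$. As $2p-k\ge p$, the Cauchy--Schwarz inequality yields
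\begin{align*}
\mathbf P(S_k\le r)&\le Cp^{5/2}\,\|\Pi_rx^k\|\,\|\Pi_rx^{2p-k}\|\le C(r/\sqrt k)^5,\\
\mathbf P(r<S_k\le2r)&\le Cp^{5/2}\,\|x^k-\Pi_rx^k\|\,\|\Pi_{2r}x^{2p-k}\|\le C(r/\sqrt k)^{5/2}e^{-cr^2/k}.
\end{align*}
Summing the second bound over dyadic multiples of $r$ gives $\mathbf P(S_k>r)\le Ce^{-cr^2/k}$.

\medskip\noindent\textbf{Step 3: fixing the number of vertices.}
The restriction of $\sK$ to $\{0,\dots,\ell\}$ has norm at most $\sqrt{R_\ell(1)/z_c}$. Its largest eigenvalue is
$$1-\min_{\deg Q\le\ell}\frac{\int(1-x)Q^2\,d\rho}{\int Q^2\,d\rho}.$$
With $\rho_0$ in place of $\rho$, this expression is the largest zero of $G_{\ell+1}$. By~\eqref{compare}, it follows that $z_c-R_\ell(1)\le C\ell^{-2}$.

Let $\xi_1,\xi_2,\dots$ be independent with generating function $R(u)/z_c$. Let $h$ be the largest integer such that they take their values in $1+h\Z$. Since $z_c-R(u)\sim c\sqrt{1-u}$, they are in the normal domain of attraction of the positive stable law of index $1/2$. Consequently, $|R(e^{it})|/z_c\le1-c\sqrt{|t|}$ for $|t|\le\pi/h$, and Gnedenko's local limit theorem~\cite[Chapter~4]{IL71} gives $\Pb(\xi_1+\dots+\xi_p=N_n)\ge cp^{-2}$. By~\eqref{pointed},
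\begin{equation}\label{lower}
\mathbf P(|V|=N_n+1)=\frac{4^{-p}\binom{2p}p\,\Pb(\xi_1+\dots+\xi_p=N_n)}{(N_n+1)\,\sK^{2p}(0,0)}\ge cp^{-2}.
\end{equation}

By~\eqref{dyck}, conditionally on $S$, the variable $|V|-1$ is a sum of $p$ independent variables, one for each descent. For a descent from height $\ell$, the generating function is $R_\ell(u)/R_\ell(1)$. As $R-R_\ell$ has nonnegative coefficients,
$$\frac{|R_\ell(e^{it})|}{R_\ell(1)}\le1-c\sqrt{|t|}+C\ell^{-2},\qquad|t|\le\pi/h.$$
On $\Omega_{n,\kappa}$, at least $p/2$ descents start from a height at least $\kappa\sqrt p$. For any such path $S$, Fourier inversion gives
$$\mathbf P(|V|=N_n+1\mid S)\le C\int_\R e^{-cp\sqrt{|t|}}\,dt\le Cp^{-2}.$$
Together with~\eqref{lower}, this shows that $\Pb(S(\q_n)=S)\le C\,\mathbf P(S)$ for these paths. The lemma follows from Step~2.
\end{proof}

\subsection{The set covered by shortcuts}

For $x,y\in\T$, let $]x,y[$ be a shortest open arc between them. For $\alpha\in(1/2,1]$ and $\theta>0$, define
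\begin{align*}
B_n^\alpha(\theta)&=\bigcup\big\{\,]x,y[\ :\ x,y\in\T_n,\ d_{(n)}(x,y)+s_n^{-1}<\theta|x-y|^\alpha\big\},\\
B^\alpha(\theta)&=\bigcup\big\{\,]x,y[\ :\ x,y\in\T,\ D_\partial(x,y)<\theta|x-y|^\alpha\big\}.
\end{align*}
The term $s_n^{-1}$ is the rescaled length of one rung.

\begin{prop}\label{short}
For each $\alpha\in(1/2,1]$, the variables $\Theta_n^\alpha=\sup_{\theta>0}\theta^{-1/4}\Leb(B_n^\alpha(\theta))$, $n\ge1$, are tight.
\end{prop}

\begin{proof}
All probabilities and expectations in this proof are restricted to $\Omega_{n,\kappa}$. By the second bound of Lemma~\ref{twopoint} and Kolmogorov's chaining argument, for every $b>2$ and $m\le p$,
\begin{equation}\label{chain}
\E\big[\diam\{c_i,\dots,c_{i+m}\}^b\big]\le C_b\,m^{b/2}.
\end{equation}
Fix an index $i$, an integer $k\le p$ and a real number $r\ge1$, and put $\eps=r/\sqrt k$. Let $F$ be the event that $d_n(c_j,c_{j'})\le r$ for some $j\le i<j'$ with $k\le j'-j\le2k\wedge p$. We claim that $\Pb(F)\le C\eps^{1/2}$.

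We may suppose that $\eps\le1/4$. Split the indices within distance $2k$ of $i$ into $O(\eps^{-2})$ blocks of at most $\lceil r^2\rceil\le k/8$ consecutive indices, and pick one index in each block. By~\eqref{chain} with $b=30$, all the blocks have diameter at most $\eps^{-1/10}r$, except with probability $C\eps$. If they do and $F$ occurs, then two picked indices at cyclic distance at least $k/2$ are within graph distance $3\eps^{-1/10}r$. By Lemma~\ref{twopoint}, this has probability at most $C\eps^{-4}\eps^{9/2}$. The claim follows.

If the $i$-th elementary arc of $\T_n$ lies in $B_n^\alpha(\theta)$, then $F$ occurs for some power of two $k\le p$, with $r=\theta s_n(k/p)^\alpha$. Moreover $r>1$, because of the term $s_n^{-1}$. In this case $\eps\le\theta(k/p)^{\alpha-1/2}$. Summing over $k$, we get
$$\E\big[\Leb(B_n^\alpha(\theta))\big]\le C_\alpha\,\theta^{1/2}.$$
Since $\Theta_n^\alpha\le1+\sum_{j\ge0}2^{(j+1)/4}\Leb(B_n^\alpha(2^{-j}))$, its expectation on $\Omega_{n,\kappa}$ is bounded. We conclude by~\eqref{omega}.
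\end{proof}

\begin{corol}\label{contshort}
In a Brownian disk of any area, almost surely, $\Leb(B^\alpha(\theta))\to0$ as $\theta\to0$ for every rational $\alpha\in(1/2,1]$, and $\beta$ is H\"older continuous of every order less than $1/2$.
\end{corol}

\begin{proof}
Every area arises from quadrangulations. By tightness, $\liminf_n\Theta_n^\alpha<\infty$ almost surely. Each point of $B^\alpha(\theta)$ belongs to $B_n^\alpha(\theta)$ for large $n$, so $\Leb(B^\alpha(\theta))\le\theta^{1/4}\liminf_n\Theta^\alpha_n$. Similarly, \eqref{omega}, \eqref{chain} and Kolmogorov's criterion show that the H\"older constants of $d_{(n)}$ on $\T_n$ are tight for any order less than $1/2$. They pass to the limit in the same way.
\end{proof}

\section{Proof of Theorems~\ref{topo} and~\ref{dim}}\label{secgeo}

We work on the event where Proposition~\ref{known} and Corollary~\ref{contshort} hold. Let $\pi$ be any $L$-Lipschitz map on $\T$.

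\begin{lem}\label{sep}
Let $\pi(x)\ne\pi(y)$ and let $\alpha\in(1/2,1]$ be rational. There are a continuous function $F:\T\to\R$ with $F(x)\neq F(y)$ and a constant $C$ such that
$$|F(a)-F(b)|^\alpha\le C\,D_\pi\big(\beta(a),\beta(b)\big),\qquad a,b\in\T.$$
\end{lem}

\begin{proof}
Let $f=d_\Sigma(\pi(x),\pi(\cdot))$. Choose $\theta$ so small that $B=B^\alpha(\theta)$ satisfies $L\Leb(B)<f(y)$, and set
$$F(a)=\Leb\big([0,f(a)]\setminus f(B)\big).$$
Then $F(x)=0<F(y)$. If $]a,b[\subseteq B$, all the values strictly between $f(a)$ and $f(b)$ lie in $f(B)$, so $F(a)=F(b)$. Otherwise, $\theta|a-b|^\alpha\le D_\partial(a,b)$. In both cases,
$$|F(a)-F(b)|^\alpha\le L^\alpha\theta^{-1}D_\partial(a,b).$$
The left-hand side is a pseudo-metric on $\T$ that vanishes when $\pi(a)=\pi(b)$. Summing along the chains in~\eqref{defDpi} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topo}]
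By~\eqref{defDpi}, we have $D_\pi(v,v')\ge D(v,v')\wedge D(v,\beta(\T))$. So an interior point is identified with no other point, and the projection $\D\to\D_\pi$ is a local isometry away from the boundary. Lemma~\ref{sep} handles pairs of boundary points. Finally, a continuous surjection between compact metric spaces is a quotient map, and every homeomorphism of the circle extends to the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
The projection is $1$-Lipschitz, which gives both upper bounds. It is a local isometry on $\D\setminus\beta(\T)$, a set of dimension~$4$, so $\D_\pi$ has dimension~$4$. Lemma~\ref{sep} gives a $(1/\alpha)$-H\"older map from $(\beta(\T),D_\pi)$ onto an interval of positive length. Hence this set has dimension at least $1/\alpha$, and we let $\alpha$ decrease to $1/2$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{univ}}\label{secmain}

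We fix a seam $\pi$ and a sequence $(\cR_n)$ approximating it.

\subsection{Barriers}

A \textbf{chart} is a finite family of $\Lambda$-bi-Lipschitz maps $\phi_1,\dots,\phi_q:[-1,2]\to\T\setminus\{0\}$, for some $\Lambda\ge1$, with disjoint images and the following properties:
\begin{itemize}
\item the map $\psi=\pi\circ\phi_i$ is bi-Lipschitz and does not depend on $i$;
\item the set $\psi((-1,2))$ is open in $\Sigma$, and its preimage is $\bigcup_i\phi_i((-1,2))$.
\end{itemize}
By the definition of a seam, we can fix countably many charts such that the arcs $\phi_i([0,1])$ cover all but countably many points of $\T$.

Consider a chart, a point $t\in[0,1]$ and $0<r<1/(16\Lambda)$. We define $f_{t,r}:\T\to[0,1]$ by
$$f_{t,r}\big(\phi_i(t')\big)=1\wedge\Big(3-\frac{|t'-t|}{\Lambda r}\Big)^+,$$
and $f_{t,r}=0$ outside the images of the $\phi_i$. This function is of the form $g\circ\pi$ with $g$ Lipschitz on $\Sigma$.

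\begin{defi}
The pair $(t,r)$ is an \textbf{$A$-barrier} if the following holds.
\begin{enumerate}[(i)]
\item Each arc $\phi_i([t-16\Lambda r,t+16\Lambda r])$ has $D_\partial$-diameter at most $A\sqrt r$.
\item There is a set $E\subseteq[0,1]$ of measure at most $1/2$ such that, for all $a,b\in\T$, either all the values strictly between $f_{t,r}(a)$ and $f_{t,r}(b)$ lie in $E$, or
$$|f_{t,r}(a)-f_{t,r}(b)|\le A\,D_\partial(a,b)/\sqrt r.$$
\end{enumerate}
A point $t'\in[0,1]$ is \textbf{$A$-surrounded} if there are $A$-barriers $(t,r)$ with $|t-t'|\le r$ and $r$ arbitrarily small.
\end{defi}

\begin{lem}\label{barrier}
For each chart, there is a constant $A$ such that, almost surely, the points of $[0,1]$ that are not $A$-surrounded form a set of Hausdorff dimension at most $2/5$.
\end{lem}

This lemma is proved in Section~\ref{secsnake}. What matters is that $2/5<1/2$. Call a subset of $\T$ \textbf{negligible} if it can be covered by countably many open arcs whose $D_\partial$-diameters have an arbitrarily small sum. A countable union of negligible sets is negligible. By the H\"older continuity in Corollary~\ref{contshort}, so is every set of dimension less than $1/2$ in $(\T,|\cdot|)$.

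\subsection{Paths in the glued map}

\begin{prop}\label{paths}
Almost surely, the following holds along every subsequence on which $\Theta_n^{3/4}$ is bounded. Let $(v_n,u_n),(v'_n,u'_n)\in\cC_n$, with $u_n\to v$ and $u'_n\to v'$ in $\D$. Let $\wp_n$ be a path from $v_n$ to $v_n'$ made of $L_n$ edges of $\q_n$ and $k_n$ rungs, with $L_n+k_n=O(s_n)$. Then
$$D_\pi(v,v')\le\liminf_n L_n/s_n.$$
\end{prop}

\begin{proof}
The argument is deterministic, and we extract further subsequences freely. We may assume that $L_n/s_n$ converges and that $k_n\ge1$. Say that the $i$-th rung of $\wp_n$ is crossed from $y_i^n\in\T_n$ to $x_i^n\in\T_n$. Let $K_n$ be the set of all these points. We may assume that $K_n$ converges to a compact set $K\subseteq\T$ for the Hausdorff distance.

The \textbf{jumps} of $\wp_n$ are the pairs $(x_i^n,y_{i+1}^n)$, $1\le i<k_n$. They satisfy
\begin{equation}\label{budget}
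\sum_{1\le i<k_n}\big(d_{(n)}(x_i^n,y_{i+1}^n)+s_n^{-1}\big)\le C.
\end{equation}
List them as $(a_i^n,b_i^n)_{i\ge1}$ by decreasing value of $|a^n_i-b^n_i|$, and complete the list with pairs $(0,0)$. By diagonal extraction, we may assume that $(a_i^n,b_i^n)\to(a_i,b_i)$ for each $i$. By Fatou's lemma,
\begin{equation}\label{summable}
\sum_{i\ge1}D_\partial(a_i,b_i)<\infty.
\end{equation}

\medskip\noindent\textbf{Step 1: the limiting jumps account for the whole displacement.}
Let $f=g\circ\pi$ with $g:\Sigma\to\R$ Lipschitz. We claim that the intervals with endpoints $f(a_i)$ and $f(b_i)$, $i\ge1$, cover almost every point of $[\min_Kf,\max_Kf]$.

The functions $f_n=g\circ\pi_n$ are uniformly Lipschitz and converge uniformly to $f$. Follow their values along the sequence $y_1^n,x_1^n,y_2^n,\dots,x^n_{k_n}$. Each level in $[\min_{K_n}f_n,\max_{K_n}f_n]$ is crossed by a rung or by a jump.

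The levels crossed by rungs have measure at most $k_n\,o(s_n^{-1})=o(1)$, by Definition~\ref{defapp}(i). Next, fix $\theta,\delta>0$. The levels crossed by jumps whose arc is contained in $B_n^{3/4}(\theta)$ have measure at most $C\theta^{1/4}$. Any other jump $(a,b)$ with $|a-b|\le\delta$ satisfies
$$|a-b|\le\delta^{1/4}\theta^{-1}\big(d_{(n)}(a,b)+s_n^{-1}\big).$$
By~\eqref{budget}, the levels crossed by these jumps have measure at most $C\delta^{1/4}/\theta$.

Since $\beta$ is injective, $D_\partial$ is bounded below on $\{|a-b|\ge\delta\}$. By~\eqref{budget} again, for large $n$, the jumps longer than $\delta$ are among the first $m$ of the list, with $m$ independent of $n$. Letting $n\to\infty$, we see that the first $m$ limiting intervals cover $[\min_Kf,\max_Kf]$ up to a set of measure $C(\theta^{1/4}+\delta^{1/4}/\theta)$. The claim follows by letting $\delta\to0$ and then $\theta\to0$.

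\medskip\noindent\textbf{Step 2: the set $K$ is negligible.}
It suffices to treat $K\cap\bigcup_i\phi_i([0,1])$ for one chart. If $\pi(K)$ is a single point, this set is finite, so we assume that it is not. Let $A$ be given by Lemma~\ref{barrier}. Let $K^*$ be the set of $A$-surrounded points $t'$ such that $\phi_i(t')\in K$ for some $i$. By that lemma, we only need to show that $\bigcup_i\phi_i(K^*)$ is negligible.

Let $(t,r)$ be an $A$-barrier with $t$ within distance $r$ of a point of $K^*$, and with $r\le r_0$. The function $f_{t,r}$ takes the value $1$ on $K$. If $r_0$ is small enough, depending only on $K$ and the chart, it also takes the value $0$ on $K$. By Step~1, the limiting jumps cross almost every level of $[0,1]\setminus E$. Property~(ii) of barriers then gives
\begin{equation}\label{pay}
\frac{\sqrt r}2\le\sum_i\sqrt r\wedge\big(A\,D_\partial(a_i,b_i)\big),
\end{equation}
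where the sum is over the indices $i$ such that $f_{t,r}(a_i)>0$ or $f_{t,r}(b_i)>0$.

The intervals $[t-3\Lambda r,t+3\Lambda r]$ attached to these barriers cover $K^*$. By Vitali's lemma, we can select barriers $(t_j,\varrho_j)$ whose intervals are disjoint and cover $K^*$ once enlarged five times. The functions $f_{t_j,\varrho_j}$ have disjoint supports, so each index $i$ appears in at most two of the sums~\eqref{pay}. Therefore
$$\sum_j\sqrt{\varrho_j}\le4\sum_{i\ge1}\sqrt{r_0}\wedge\big(A\,D_\partial(a_i,b_i)\big).$$
By~\eqref{summable}, this tends to $0$ with $r_0$. By property~(i) of barriers, $\bigcup_i\phi_i(K^*)$ is covered by open arcs of total diameter at most $qA\sum_j\sqrt{\varrho_j}$. Hence $K$ is negligible.

\medskip\noindent\textbf{Step 3: removing most rungs.}
Fix $\eps>0$. By compactness, $K$ is covered by finitely many open arcs $O_1,\dots,O_m$ whose $D_\partial$-diameters sum to at most $\eps$. For large $n$, these arcs cover $K_n$. Assign to each $y_i^n$ an arc that contains it.

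We modify $\wp_n$ as follows. Follow it up to $y_1^n$. Let $i$ be the last index such that $y_i^n$ is assigned the same arc as $y_1^n$, and go from $y_1^n$ to $y_i^n$ along a geodesic of $\q_n$. Cross the $i$-th rung, follow $\wp_n$ up to $y_{i+1}^n$, and repeat until $v_n'$ is reached.

Each arc is used at most once. So the new path has at most $m$ rungs and at most $L_n+(\eps+o(1))s_n$ other edges. Along a subsequence, its number of rungs is constant and their endpoints converge. By Definition~\ref{defapp}(i), the two limiting endpoints of a rung have the same image under $\pi$. We thus obtain a chain as in~\eqref{defDpi}, which shows that $D_\pi(v,v')\le\lim L_n/s_n+\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{univ}]
Let $\Delta_n$ be the distortion of $\cC_n$ for the pseudo-metrics $d_n^\cR/s_n$ and $D_\pi$. It suffices to show that $\Delta_n\to0$ in probability. By Proposition~\ref{short}, this will follow if, almost surely, $\Delta_n\to0$ along every subsequence on which $\Theta_n^{3/4}$ is bounded. As $\D$ is compact and $D_\pi$ is continuous, we only need to check that
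$$d_n^\cR(v_n,v_n')/s_n\longrightarrow D_\pi(v,v')$$
for sequences as in Proposition~\ref{paths}.

For the upper bound, take a chain in~\eqref{defDpi}. By Definition~\ref{defapp}(ii), each glued pair in it can be replaced by finitely many limits of rungs. We obtain paths from $v_n$ to $v'_n$ whose rescaled lengths tend to the cost of the chain. For the lower bound, apply Proposition~\ref{paths} to geodesics for $d_n^\cR$. Their lengths are $O(s_n)$ because $d_n^\cR\le d_n$.
\end{proof}

\begin{rem}
The almost sure event in Proposition~\ref{paths} depends on $\pi$ but not on $(\cR_n)$ or $(\pi_n)$. So, once the seam is fixed, the rungs may be chosen after looking at the maps.
\end{rem}

\section{Application to self-avoiding walks}\label{secsaw}

\begin{proof}[Proof of Theorem~\ref{saw}]
Delete the $\sigma_n$ edges crossed by the path of a configuration. They are dual to a simple path, so the visited faces merge into a single face of degree $2\sigma_n$. We obtain a rooted quadrangulation with a boundary and $n$ internal faces.

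Each visited quadrangle has $0$, $1$ or $2$ uncrossed sides on a given side of the path. Hence the deleted edges are
$$\{c_{1+i+Y_i},\,c_{-i+Y_i}\},\qquad0\le i\le\sigma_n-1,$$
where $Y_0=0$ and $Y$ has steps in $\{-1,0,1\}$. Conversely, any such sequence $Y$ describes noncrossing chords in the external face of any such quadrangulation, and adding them gives a configuration. This is a bijection. Rigid configurations correspond to $Y\equiv0$, which is the case described in \cite[Section~8.2]{Bet15}. Thus a uniform configuration is obtained by adding rungs to the uniform quadrangulation $\q_n$. In the rigid case $Y\equiv0$, and otherwise $Y$ is an independent random walk with uniform steps.

For large $n$, choose integers $0=i_0<i_1<\dots<i_m=\sigma_n-1$ whose gaps lie between $\sigma_n^{1/4}$ and $3\sigma_n^{1/4}$. Let $\pi_n$ equal $i_j/(2\sigma_n)$ at both ends of the rung of index $i_j$, and interpolate linearly. By Hoeffding's inequality, with probability tending to one, $\max_i|Y_i|\le\sigma_n^{2/3}$ and $|Y_{i_{j+1}}-Y_{i_j}|\le(i_{j+1}-i_j)/2$ for all $j$.

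Take any sequence of walks satisfying these bounds. Then $\pi_n$ is $2$-Lipschitz and converges uniformly to the folding. The sequences $i\pm Y_i$ are nondecreasing, so the values of $\pi_n$ at the two ends of any rung differ by $O(\sigma_n^{-3/4})$. Every pair $\{x,-x\}$ is a limit of rungs. The rungs therefore approximate the folding, and Theorem~\ref{main}, applied conditionally on $Y$, gives the convergence. The path converges because it is $\beta_n$ composed with a map that tends uniformly to $t\mapsto t/2$.

A disc whose boundary is folded in two is a sphere, and the folding is injective on $[0,1/2]$. The last assertions thus follow from Theorems~\ref{topo} and~\ref{dim}.
\end{proof}

\section{Proofs using the Brownian snake}\label{secsnake}

It remains to prove Lemma~\ref{barrier}. We identify $\T\setminus\{0\}$ with $(0,1)$.

\subsection{Slices}

Let $J=[u,v]\subset(0,1)$, and let $I_J=[T_u,T_v]$. We only consider countably many deterministic intervals $J$. So we may assume that $T_u$ and $T_v$ are $\simeq$-equivalent to no other time. A free step then never enters or leaves the interior of $I_J$.

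The \textbf{data over $J$} is the process $(X_{T_u+s}-X_{T_u},Z_{T_u+s}-Z_{T_u})_{0\le s\le T_v-T_u}$. For $s,t\in I_J$, let $D_J(s,t)\ge D(s,t)$ be the infimal cost of an itinerary whose times and arcs stay in $I_J$. The two sides of the slice are
$$\Gamma_J^-=\Big\{s\in I_J:Z_s=\min_{[T_u,s]}Z\Big\},\qquad\Gamma_J^+=\Big\{s\in I_J:Z_s=\min_{[s,T_v]}Z\Big\},$$
and we put $\Gamma_J=\Gamma_J^-\cup\Gamma_J^+$. For $h>0$, let $\wid_J(h)$ be the $D_J$-distance between the two sets $\Gamma_J^\pm\cap\{Z\ge\min_{I_J}Z+h\}$; it is infinite if one of them is empty. Finally, let $B_J(\theta)$ be the union of the intervals $]a,b[\subseteq J$ such that $D_J(T_a,T_b)<\theta|a-b|$. All these objects are functions of the data over $J$.

\begin{lem}\label{local}
\begin{enumerate}[(a)]
\item If $a\in J$, $b\in\T$ and $D_\partial(a,b)<D_J(T_a,\Gamma_J)$, then $b\in J$ and $D_\partial(a,b)=D_J(T_a,T_b)$.
\item Let $J=[u_1,u_2]$ and $J'=[u_3,u_4]$, with $u_2<u_3$. Let $a\in[u_2,u_3]$ and $b\notin[u_1,u_4]$. If the minima of $Z$ on $I_J$ and on $I_{J'}$ are both at most $\bb(a)-2h$, then
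$$D_\partial(a,b)\ge h\wedge\wid_J(h)\wedge\wid_{J'}(h).$$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a step has an endpoint $s\in I_J$ and that its arc contains $[s,T_v]$. Let $s'$ minimize $Z$ on $[s,T_v]$. Then $s'\in\Gamma_J^+$. The step along $[s,s']$ costs $Z_s-Z_{s'}$, which is at most the cost of the original step. We call this operation \emph{truncation}. In the same way, a step with endpoint $s$ whose arc contains $[T_u,s]$ can be truncated at a point of $\Gamma_J^-$.

(a) If an itinerary from $T_a$ does not stay in $I_J$, truncate the first step that fails to do so. This shows that its cost is at least $D_J(T_a,\Gamma_J)$. Hence all nearly optimal itineraries from $T_a$ to $T_b$ stay in $I_J$.

(b) Consider an itinerary from $T_a$ to $T_b$ of cost less than $h$. All the labels on its arcs exceed $\bb(a)-h$, so none of these arcs contains $I_J$ or $I_{J'}$. Consider the first step whose arc meets $\{T_{u_1},T_{u_4}\}$, and let $s$ be its starting point. By symmetry, we may suppose that this arc contains $[s,T_{u_4}]$. Then $s>T_{u_3}$.

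Now consider the last earlier step that starts from a time at most $T_{u_3}$. It exists because $T_a\le T_{u_3}$. It ends at some $s''\in I_{J'}$, and its arc contains $[T_{u_3},s'']$. The steps between these two stay in $I_{J'}$. Truncating both, we get an itinerary inside $I_{J'}$ from $\Gamma_{J'}^-$ to $\Gamma_{J'}^+$. Its endpoints have labels at least $\bb(a)-h\ge\min_{I_{J'}}Z+h$. So its cost is at least $\wid_{J'}(h)$.
\end{proof}

\subsection{The free law}

Under the \textbf{free law}, $X$ and $\bb/\sqrt3$ are independent standard Brownian motions, started from $1$ and $0$, and $Z$ is defined as before. The data over intervals with disjoint interiors are then independent. Their laws are invariant under translation. They are also invariant under the scaling that multiplies boundary lengths by $r$, times by $r^2$ and labels by $\sqrt r$.

Let $J\subset(0,1)$ be a compact interval. In the disk of area $\mathsf a$, the law of the data over $J$ is equivalent to the free law restricted to the event that $I_J$ has length less than $\mathsf a$. This is the usual absolute continuity for bridges and first-passage bridges. Consequently, a property of the data over $J$ is almost sure under the free law if and only if it is almost sure in the disks of all areas.

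\begin{lem}\label{positive}
Under the free law, almost surely:
\begin{enumerate}[(a)]
\item $\inf_{a\in J'}D_J(T_a,\Gamma_J)>0$ for every compact interval $J'$ in the interior of $J$;
\item $\wid_J(h)>0$ for every $h>0$;
\item $\Leb(B_J(\theta))\to0$ as $\theta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, we may assume that $J$ has length less than $1/2$. We may then work in a disk and use Proposition~\ref{known}, together with the bound $D_J\ge D$.

(a) The times $s$ such that $X_s=\underline X_s$ and $1-X_s\in J'$ form a compact set of increase points of $X$, which contains $T_a$ for all $a\in J'$. It suffices to show that $D(s,t)>0$ for such a time $s$ and $t\in\Gamma_J$. As $s$ is not an increase point of $Z$, it is not an endpoint of a nontrivial arc of cost zero. So $D(s,t)=0$ would imply $t\simeq s$. Then $t$ would be an increase point of $X$ in the interior of $I_J$. This is impossible, because the points of $\Gamma_J$ in the interior of $I_J$ are increase points of $Z$.

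(b) Let $s\in\Gamma_J^-$ and $t\in\Gamma_J^+$ have labels at least $\min_{I_J}Z+h$. Then $s<t$, and the minimum over $I_J$ is attained between them. We cannot have $s\simeq t$, since $s$ is either $T_u$ or an increase point of $Z$. Suppose that $Z$ goes below $\min_{I_J}Z$ outside $I_J$. Then both arcs between $s$ and $t$ cost at least $2h$, so $D(s,t)>0$. By compactness, $\wid_J(h)>0$ on this event. The event has positive conditional probability given the data over $J$, and $\wid_J(h)$ is a function of these data. Hence $\wid_J(h)>0$ almost surely.

(c) We have $B_J(\theta)\subseteq B^1(\theta)$, so Corollary~\ref{contshort} applies.
\end{proof}

\begin{lem}\label{tails}
Under the free law, if $J$ has length $\ell$ and $x$ is one of its endpoints, then for $h>0$,
$$\Pb\Big(\max_{I_J}Z-\min_{I_J}Z>h\Big)\le\frac{C\ell}{h^2},\qquad\Pb\Big(\min_{I_J}Z>\bb(x)-h\Big)\le\frac{h^2}{9\ell}.$$
\end{lem}

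\begin{proof}
Given $\bb$, the labeled trees form a Poisson measure with intensity $2\,dy\,\mathbb N_{\bb(y)}$, where $\mathbb N_z$ is the excursion measure of the Brownian snake. Under $\mathbb N_z$, the event that some label is at most $z-h$ has measure $3/(2h^2)$ \cite[Lemma~2.1]{LGW06}. With the Gaussian tail of the oscillation of $\bb$, this gives the first bound.

By the same description, and time reversal if $x$ is the right endpoint, the second probability equals
$$\E\Big[\mathbf 1_{\{\min_{[0,\ell]}\mathsf B>0\}}\exp\Big(-\int_0^\ell\frac{dy}{\mathsf B_y^2}\Big)\Big],$$
where $\mathsf B$ is a standard Brownian motion started from $h/\sqrt3$. As in \cite[Section~7.2]{Bet15}, we use the absolute continuity between Bessel processes \cite[Exercise~XI.1.22]{RY99}. It shows that this expectation is $\frac{h^2}3\E[\mathsf R_\ell^{-2}]$, where $\mathsf R$ is a Bessel process of dimension~$5$ started from $h/\sqrt3$. The last expectation is at most its value for the process started from $0$, which is $1/(3\ell)$.
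\end{proof}

\subsection{Proof of Lemma~\ref{barrier}}

Fix a chart. We will choose a large integer $M>16\Lambda^2$ and then a small $\eps\in(0,1)$. Put $H=M^{1/10}$ and $r_j=M^{-j}$. We only consider indices $j\ge3$ and points $t\in[0,1]$ that are multiples of some $r_k$. For $x\in\{\phi_1(t),\dots,\phi_q(t)\}$, set
$$J_j^\pm(x)=x\pm[r_j,Mr_j],\qquad\widehat J_j^\pm(x)=x\pm[2r_j,Mr_j/2].$$
The \textbf{$j$-th annulus} around $t$ is the family of the $2q$ intervals $J_j^\pm(x)$. For fixed $t$, these intervals lie in the images of the $\phi_i$ and have disjoint interiors as $j$, $x$ and the sign vary.

Writing $r=r_j$, we say that $(t,j)$ is \textbf{good} if the following conditions hold for each $x$ and each sign, with $J=J_j^\pm(x)$ and $\widehat J=\widehat J^\pm_j(x)$.
\begin{enumerate}[(G1)]
\item We have $D_J(T_a,\Gamma_J)\ge\eps\sqrt r$ for all $a\in\widehat J$, as well as $\wid_{\widehat J}(\sqrt r)\ge\eps\sqrt r$ and $\Leb(B_J(\eps/\sqrt r))\le r/(4q)$.
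\item The oscillation of $\bb$ on $x\pm[r,2r]$ is at most $H\sqrt r$, and $\min_{I_{\widehat J}}Z\le\bb(x\pm2r)-5H\sqrt r$.
\item For every $m\ge0$, the oscillation of $Z$ on $I_{J^\pm_{j+m}(x)}$ is at most $2^{-m}M^2\sqrt r$.
\item For every $m\ge1$, the oscillation of $\bb$ on $J^\pm_{j+m}(x)$ is at most $2^{-m-1}H\sqrt r$.
\end{enumerate}

\paragraph{Step 1: good pairs give barriers.}
We show that if $(t,j)$ is good, then $(t,r)$ is an $A$-barrier with $A=8M^2\vee\eps^{-1}$.

The $D_\partial$-diameter of an interval $J$ is at most twice the oscillation of $Z$ on $I_J$. By (G3) and the continuity of $\beta$, the interval $[x-Mr,x+Mr]$ has diameter at most $8M^2\sqrt r$. As $M>16\Lambda^2$, this gives property~(i).

We turn to property~(ii). On the image of $\phi_i$, with $x=\phi_i(t)$, the function $f=f_{t,r}$ is $(1/r)$-Lipschitz. It equals $1$ on $[x-2r,x+2r]$ and vanishes outside $[x-Mr/2,x+Mr/2]$. Let $E$ be the image under $f$ of the union of the $2q$ sets $B_J(\eps/\sqrt r)$. By (G1), its measure is at most $1/2$.

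Let $a,b\in\T$ with $f(a)\ne f(b)$. If $D_\partial(a,b)\ge\eps\sqrt r$, the required inequality is clear, so assume that $D_\partial(a,b)<\eps\sqrt r$. We may suppose that $f(a)>0$, so that $|a-x|\le Mr/2$ for some $x=\phi_i(t)$.

We claim that $a$ or $b$ lies in one of the intervals $\widehat J_j^\pm(x)$. If not, then $|a-x|<2r$. Since $f(b)\neq f(a)=1$, we must then have $|b-x|>Mr/2$. By (G2) and (G4), the oscillation of $\bb$ on $[x-2r,x+2r]$ is at most $3H\sqrt r$. So the minimal label over each of the two intervals $\widehat J_j^\pm(x)$ is at most $\bb(a)-2\sqrt r$. Lemma~\ref{local}(b), with $h=\sqrt r$, and (G1) give $D_\partial(a,b)\ge\eps\sqrt r$. This contradiction proves the claim.

By Lemma~\ref{local}(a) and (G1), the points $a$ and $b$ therefore lie in the same interval $J=J_j^\pm(x)$, and $D_\partial(a,b)=D_J(T_a,T_b)$. If $]a,b[\subseteq B_J(\eps/\sqrt r)$, the values strictly between $f(a)$ and $f(b)$ lie in $E$. Otherwise,
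$$|f(a)-f(b)|\le\frac{|a-b|}r\le\frac{D_\partial(a,b)}{\eps\sqrt r}.$$
This proves property~(ii).

\paragraph{Step 2: long runs of bad scales are unlikely.}
Whether pairs are good depends only on the data over a fixed compact subinterval of $(0,1)$. We may thus work under the free law. Fix $t$.

Each condition required of $(t,j)$ concerns the data over a single annulus, of index $j+m$ for some $m\ge0$; for (G1) and (G2), $m=0$. Say that the $i$-th annulus \emph{fails at depth $m$} if it violates one of the conditions that $(t,i-m)$ imposes on it. This makes sense for every $m\ge0$, with $r=M^mr_i$. By scaling, the probability $p_m$ of this event depends neither on $t$ nor on $i$.

The intervals of the $(j+m)$-th annulus have length at most $M^{1-m}r_j$. By Lemma~\ref{tails} and Gaussian tail bounds,
\begin{align*}
p_0&\le Cq\big(H^2/M+M^{-3}+e^{-cH^2}\big)+\Pb\big(\text{(G1) fails}\big),\\
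p_m&\le Cq\big(4^mM^{-m-3}+\exp(-c\,4^{-m}H^2M^{m-1})\big),\qquad m\ge1,
\end{align*}
with absolute constants $c$ and $C$. Here $H^2/M=M^{-4/5}$. For fixed $M$, Lemma~\ref{positive} shows that the probability that (G1) fails tends to $0$ with $\eps$. We can therefore choose $M\ge2^{15}$, and then $\eps$, so that
$$p_m\le M^{-3(m+1)/4}\qquad\text{for all }m\ge0.$$

Let $\nu_i$ be one plus the largest depth at which the $i$-th annulus fails, with $\nu_i=0$ if it does not fail. These variables are independent, and $\Pb(\nu_i=m)\le M^{-3m/4}$ for $m\ge1$. Hence, for every integer $s\ge0$,
\begin{equation}\label{expmom}
\E\big[M^{\frac23(\nu_i-s)^+}\big]\le1+M^{-3s/4}\sum_{m\ge1}M^{-m/12}\le1+M^{-3s/4}.
\end{equation}
If $(t,j)$ is not good, then $i-\nu_i<j\le i$ for some $i$. So, if none of the $k$ pairs $(t,j)$ with $j_0\le j<j_0+k$ is good, then
$$k\le\sum_{i=j_0}^{j_0+k-1}\nu_i+\sum_{s\ge1}\big(\nu_{j_0+k-1+s}-s\big)^+.$$
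By~\eqref{expmom} and Markov's inequality, this event has probability at most
\begin{equation}\label{run}
M^{-2k/3}\,2^k\prod_{s\ge1}\big(1+M^{-3s/4}\big)\le2M^{-3k/5}.
\end{equation}

\paragraph{Step 3: conclusion.}
For $j_0\ge3$, let $F_{j_0}$ be the set of points $t'\in[0,1]$ for which there is no good pair $(t,j)$ with $j\ge j_0$ and $|t-t'|\le r_j$. For every $k$, each point of $F_{j_0}$ lies within distance $r_{j_0+k}$ of a multiple $t\in[0,1]$ of $r_{j_0+k}$. None of the pairs $(t,j)$ with $j_0\le j<j_0+k$ is then good. By~\eqref{run}, the expected number of such points $t$ is $O(M^{2k/5})$. Hence $F_{j_0}$ has dimension at most $2/5$ almost surely under the free law, and so also in the disk. By Step~1, every point of $[0,1]\setminus\bigcup_{j_0}F_{j_0}$ is $A$-surrounded. \qed

\section{Developments and open questions}\label{secdev}

\subsection{Contracted rungs and simple boundaries}

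Our rungs are edges of length one, as in the model of~\cite{Bet15}. However, the lower bound in Proposition~\ref{paths} does not count them. Suppose that the graph formed by the rungs on $V(\q_n)$ has connected components of bounded size. A path of length $L$ in the graph with contracted rungs then lifts to a path with $O(L+1)$ rungs, so the limit is the same after contraction.

This condition holds when a simple boundary is glued edge to edge. The only properties of the discrete maps used in Section~\ref{secmain} are Propositions~\ref{cvdisk} and~\ref{short}. We have not proved the latter for maps with a simple boundary or with faces of odd degree, so our theorems do not cover these models.

\subsection{Rougher gluings}

Theorems~\ref{topo} and~\ref{dim} hold for all Lipschitz maps $\pi$ at once, while our proof of Theorem~\ref{main} needs a seam fixed in advance. We do not know whether the convergence holds for all seams simultaneously. It would also be interesting to characterize the singular homeomorphisms along which two boundary arcs can be glued without collapsing.

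\end{document}
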